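# Density and splitting axiomatize the existentially closed Heyting algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a Heyting algebra is existentially closed if and only if it satisfies the density and splitting axioms of Darnière and Junker. Thus the model completion of the theory of Heyting algebras is finitely axiomatizable. We obtain similar axiomatizations for the algebras of the weak excluded middle, of provability logic GL, and of Grzegorczyk logic Grz. As consequences, Pitts' uniform interpolants are the actual second-order quantifiers of a natural complete Heyting algebra, and the logic of Pitts' interpretation is axiomatized by three second-order sentences. The proofs also give uniform interpolants of single-exponential size for intuitionistic logic, GL and Grz.

## 1. Introduction

An algebra $L$ in a variety is *existentially closed* (e.c.) if every finite system of equations and inequations over $L$ that is solvable in an extension within the variety is solvable in $L$.

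### Previous results

Pitts [P] proved that intuitionistic propositional logic IPC has uniform interpolation. For every formula $\varphi(\bar v,\bar w)$ there are formulas $\mathsf E\varphi(\bar v)$ and $\mathsf A\varphi(\bar v)$ such that, for all $\chi$ not containing $\bar w$,

$$\vdash\varphi\to\chi\iff\ \vdash\mathsf E\varphi\to\chi,\qquad \vdash\chi\to\varphi\iff\ \vdash\chi\to\mathsf A\varphi .$$

Ghilardi and Zawadowski [GZ1, GZ2] deduced that the theory of Heyting algebras has a model completion, whose models are the e.c. algebras. Their axiomatization is infinite, with one axiom for each system. Uniform interpolation also holds for GL (Shavrukov [S]) and Grz (Visser [V]).

Darnière and Junker [DJ] sought a concrete description of the e.c. algebras. Write $b\gg a$ if $b\ge a$ and $b\to a=a$. Their axioms, translated from co-Heyting to Heyting algebras, are the following.

**(D) Density.** If $c\gg a\ne1$, there is $b\neq1$ with $c\gg b\gg a$.

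**(S) Splitting.** If $b_1\wedge b_2\gg a\neq1$, there are $a_1,a_2\ne1$ with

$$a_2\to a=a_1\le b_1,\qquad a_1\to a=a_2\le b_2,\qquad a_1\vee a_2=b_1\vee b_2 .$$

A *KC-algebra* is a Heyting algebra satisfying $\neg a\vee\neg\neg a=1$. For these they use **(S′)**, which is (S) with the extra hypothesis $b_1\vee b_2\vee\neg\neg a=1$.

Exactly eight varieties of Heyting algebras have a model completion [M, GZ1]. Six are locally finite, and for these finite axiomatizations are classical or given in [DJ]. The other two are the Heyting algebras and the KC-algebras. For them, [DJ] proves that the axioms are necessary, and that they allow finite extensions of *finite* subalgebras to be embedded.

Darnière [D] showed that (D) and (S) suffice for countable locally finite algebras. In general he needed a further "QE property", equivalent to quantifier elimination for the theory of the algebra. Ye [Y] recently proved an analogue for locally finite local Heyting algebras. Carai and Ghilardi [CG] treated the locally finite variety of Brouwerian semilattices. Whether (D) and (S) suffice in general, and whether any finite axiomatization exists, remained open.

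### New results

**Theorem 1.** *A Heyting algebra is existentially closed if and only if it satisfies* (D) *and* (S). *A KC-algebra is existentially closed among KC-algebras if and only if it satisfies* (D) *and* (S′).

Together with [DJ], this shows that all eight model completions are finitely axiomatizable.

For a GL-algebra (also called a Magari or diagonalizable algebra) or a Grz-algebra $M$, let $H(M)$ be the Heyting algebra $\{a\in M: a\le\Box a\}$.

**Theorem 2.** *A GL-algebra $M$ is existentially closed if and only if $H(M)$ satisfies* (S). *A Grz-algebra $M$ is existentially closed if and only if $H(M)$ satisfies* (D) *and* (S).

Połacik [Po] showed that Pitts' interpolants differ from topological quantification. They are nevertheless the quantifiers of a pointless sublocale of Cantor space. Let $\Omega$ be the set of open subsets of $2^\omega$ whose complements have no isolated points, ordered by inclusion.

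**Theorem 3.** *$\Omega$ is a complete, existentially closed Heyting algebra. For every formula $\varphi$ and tuple $\bar a$ in $\Omega$,*

$$\bigvee_{\bar b}\varphi(\bar a,\bar b)=\mathsf E\varphi(\bar a),\qquad \bigwedge_{\bar b}\varphi(\bar a,\bar b)=\mathsf A\varphi(\bar a).$$

Let IPC² be second-order intuitionistic propositional logic, in which quantifiers may be instantiated by arbitrary formulas. Pitts' translation $\theta^*$ of a second-order formula $\theta$ replaces $\exists,\forall$ by $\mathsf E,\mathsf A$, from the inside out. Put

$$\delta(b,a):=(a\to b)\wedge((b\to a)\to a),$$

and let $\sigma$ be the conjunction of

$$a_1\leftrightarrow(a_2\to a),\quad a_2\leftrightarrow(a_1\to a),\quad a_1\to b_1,\quad a_2\to b_2,\quad b_1\vee b_2\to a_1\vee a_2 .$$

**Theorem 4.** *For a second-order formula $\theta$ the following are equivalent:*

1. *IPC proves $\theta^*$.*
2. *$\theta$ is valid in $\Omega$, with quantifiers read as joins and meets.*
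3. *$\theta$ is provable in IPC² from the universal closures of*

$$\begin{aligned}
&\text{(P1)}&&\forall b\,(\delta(b,a)\to b)\to a,\\
&\text{(P2)}&&\delta(c,a)\to\exists b\,(\delta(c,b)\wedge\delta(b,a)),\\
&\text{(P3)}&&\delta(b_1\wedge b_2,a)\to\exists a_1\exists a_2\,\sigma .
\end{aligned}$$

The *size* of a formula is its number of distinct subformulas. Ten Cate, Kuijer and Wolter [CKW] prove exponential lower bounds for uniform interpolants in GL and Grz. They report that only non-elementary constructions were known for these logics. I know of no earlier single-exponential bound for IPC either.

**Theorem 5.** *In IPC, GL and Grz, a formula of size $n$ has uniform interpolants of size $2^{O(n)}$ with respect to any set of variables. They are computable in time $2^{O(n)}$. In IPC, size $2^{\Omega(n)}$ is necessary for both $\mathsf E$ and $\mathsf A$.*

### Method

Finitely many parameters may generate an infinite subalgebra, but they always generate a finite sublattice. The main step, Proposition 3.1, is an extension theorem over finite *sublattices*, with enough control of implication to be iterated. Section 4 reduces every system to such an extension problem.

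The factorization of finite p-morphisms is due to de Jongh and Troelstra [JT]. Its connection with (D) and (S) comes from [DJ]; see also [Y]. The formulas of Section 4 are modelled on de Jongh's formulas for universal models. Pairing points with types is familiar from semantic proofs of Pitts' theorem [GZ2, V, GR].

We do not assume uniform interpolation. We use the standard representation theorems for Heyting and modal algebras, and the completeness of GL and Grz for finite strict orders and finite posets respectively [CZ]. We also use that every algebra in a variety embeds in an e.c. one.

## 2. Spaces, and necessity of the axioms

A *space* is a preordered set $X$ with a Boolean algebra of subsets, called *admissible*, that is closed under downward closure $U\mapsto{\downarrow}U$. The admissible upsets form a Heyting algebra $H(X)$, with

$$U\to V=X\setminus{\downarrow}(U\setminus V).$$

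Every Heyting algebra is $H(X)$ for a partially ordered space $X$, namely its Esakia space with the clopen sets. A *p-morphism* is a monotone map $\pi$ such that $\pi(x)\le p$ implies $p=\pi(y)$ for some $y\ge x$.

A poset is *convergent* if above each point $x$ there is a greatest point $m(x)$. The Esakia space of a KC-algebra is convergent. If $X$ is convergent, then $\neg\neg U=\{x:m(x)\in U\}$ and $H(X)$ is a KC-algebra.

It is convenient to pass to complements. In this section and the next, $a,b,c,e$ denote admissible **downsets**, and $b\ll a$ means $b\subseteq a={\downarrow}(a\setminus b)$. The axioms for $H(X)$ become:

- **(D)** If $c\ll a\ne\emptyset$, there is $b\ne\emptyset$ with $c\ll b\ll a$.
- **(S)** If $b_1\cup b_2\ll a\neq\emptyset$, there are nonempty $a_1,a_2$ with
$$a_1={\downarrow}(a\setminus a_2)\supseteq b_1,\quad a_2={\downarrow}(a\setminus a_1)\supseteq b_2,\quad a_1\cap a_2=b_1\cap b_2 .$$

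For convergent $X$, the extra hypothesis of (S′) says that no $x\in b_1\cap b_2$ has $m(x)\in a$. Note also that if $b\ll a$, then $b$ contains no maximal point of $X$.

We construct extensions as follows. Let $F$ be a finite poset, and let $(Y_t)_{t\in F}$ be admissible sets covering $X$ such that

$$x\in Y_t,\ x\le y\ \Longrightarrow\ y\in Y_u\text{ for some }u\ge t. \tag{Up}$$

Give $Y=\{(x,t):x\in Y_t\}$ the product order. Call $U\subseteq Y$ admissible if all its slices $U_t\subseteq X$ are admissible. Since

$$({\downarrow}U)_t=Y_t\cap\bigcup_{u\ge t}{\downarrow}U_u,$$

$Y$ is a space. The projection $Y\to X$ is a surjective p-morphism, so inverse image embeds $H(X)$ in $H(Y)$. We write $\tilde a$ for the inverse image of $a$.

The next lemma is due to [DJ]. We give a direct proof, which is reused in Section 6.

**Lemma 2.1.** *E.c. Heyting algebras satisfy* (D) *and* (S). *E.c. KC-algebras satisfy* (D) *and* (S′).

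*Proof.* It suffices to solve each instance in an extension.

For (D), take $F=\{0<1\}$, $Y_0=a$ and $Y_1=X\setminus c$. These sets cover $X$ and satisfy (Up). Put $b=a\times\{0\}$. Then

$$b\setminus\tilde c=(a\setminus c)\times\{0\},\qquad \tilde a\setminus b=(a\setminus c)\times\{1\},$$

so $\tilde c\ll b\ll\tilde a$. If $X$ is convergent, so is $Y$: the greatest point above $(x,t)$ is $(m(x),1)$.

For (S), let $F$ have bottom $0$, top $3$, and incomparable points $1,2$. Take

$$Y_0=b_1\cap b_2,\quad Y_1=a\setminus b_2,\quad Y_2=a\setminus b_1,\quad Y_3=X\setminus a .$$

Again these cover $X$ and satisfy (Up). For $i=1,2$ put $a_i=\{(x,t)\in Y:t\le i\}$. Then $a_i\supseteq\tilde b_i$ and $a_1\cap a_2=\tilde b_1\cap\tilde b_2$. We have $\tilde a\setminus a_2=Y_1\times\{1\}$. Since ${\downarrow}Y_1=a$, this set is nonempty and its downward closure is $a_1$. The same holds with the indices exchanged.

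Suppose $X$ is convergent and the hypothesis of (S′) holds. If $m(x)\notin a$, the greatest point above $(x,t)$ is $(m(x),3)$. Otherwise $t\in\{1,2\}$, and it is $(m(x),t)$. So $Y$ is convergent. ∎

## 3. The lifting theorem

A *finite quotient* of a space $X$ is a monotone surjection $f:X\to P$ onto a finite poset, with admissible fibres. It need not be a p-morphism.

Let $\pi:P'\to P$ be a surjective p-morphism of finite posets. A *full lift* of $f$ along $\pi$ is a finite quotient $g:X\to P'$ such that $\pi g=f$ and:

**(F)** If $g(x)\le t$, and $f(y)=\pi(t)$ for some $y\ge x$, then $g(z)=t$ for some $z\ge x$.

**Proposition 3.1.** *A full lift exists in each of the following cases.*

- (a) *$H(X)$ satisfies* (D) *and* (S).
- (b) *$H(X)$ satisfies* (S), *and the fibres of $\pi$ are antichains.*
- (c) *$H(X)$ satisfies* (D) *and* (S′), *both $X$ and $P'$ are convergent, and $f$ sends maximal points to maximal points.*

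*Proof.* **Step 1: full lifts compose.** Let $g_1$ be a full lift of $f$ along $\pi_1$, and $g_2$ a full lift of $g_1$ along $\pi_2$. Suppose $g_2(x)\le t$ and $f$ takes the value $\pi_1\pi_2(t)$ above $x$. Since $g_1(x)\le\pi_2(t)$, the map $g_1$ takes the value $\pi_2(t)$ above $x$. Hence $g_2$ takes the value $t$ above $x$.

**Step 2: reduction to a single identification.** If $\pi$ is injective, it is an isomorphism and there is nothing to prove. Otherwise choose $p$ maximal among the points with more than one preimage. All points of $\pi^{-1}(p)$ have the same successors outside this fibre, namely the preimages of the points strictly above $p$.

Choose $t_2$ maximal in the fibre, and $t_1$ maximal in the rest of the fibre. They have the same successors outside $\{t_1,t_2\}$. Either they are incomparable or $t_1<t_2$. Identifying them gives a poset $P''$, in which $[u]\le[u']$ means that $u$ lies below a member of $[u']$. This factors $\pi$ into surjective p-morphisms $P'\to P''\to P$.

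The hypotheses pass to both factors. In case (b), both have antichain fibres. In case (c), $P''$ is convergent, being a p-morphic image of $P'$. Moreover, in case (c) any full lift $g$ preserves maximality. Indeed, if $x$ is maximal and $g(x)\le t$, then $t$ lies over $f(x)$, and (F) gives $g(x)=t$.

By Step 1 and induction, we may therefore assume that $\{t_1,t_2\}=\pi^{-1}(p)$ is the only nontrivial fibre.

**Step 3: the required partition.** Identify the posets $P'\setminus\{t_1,t_2\}$ and $P\setminus\{p\}$. Put

$$C=f^{-1}(p),\qquad a={\downarrow}C,\qquad b_i=\{x\in a\setminus C: f(x)<t_i\text{ in }P'\}.$$

The $b_i$ are admissible downsets. Since $\pi$ is a p-morphism, $b_1\cup b_2=a\setminus C$. We shall partition $C$ into nonempty admissible sets $C_1,C_2$ such that

$${\downarrow}C_i=b_i\cup\bigcup_{t_j\le t_i}C_j\qquad(i=1,2). \tag{1}$$

Given this partition, let $g=t_i$ on $C_i$ and $g=f$ elsewhere. Equation (1) says that ${\downarrow}C_i=a\cap g^{-1}({\downarrow}t_i)$. This gives (F) for $t=t_i$, and gives $g(x)\le g(y)$ whenever $x\le y\in C$. For $t\notin\{t_1,t_2\}$ we have $g^{-1}(t)=f^{-1}(t)$ and $g^{-1}({\downarrow}t)=f^{-1}({\downarrow}t)$, which gives the remaining cases. So $g$ is a full lift.

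*Claim.* If $C'$ is nonempty and admissible and ${\downarrow}C'\setminus C'=b_1\cup b_2$, then (S) yields a partition of $C'$ into nonempty admissible sets $C'_1,C'_2$ with ${\downarrow}C'_i=C'_i\cup b_i$.

To prove this, apply (S) to $b_1\cup b_2\ll{\downarrow}C'$, obtaining $a_1,a_2$. Their union is ${\downarrow}C'$ and their intersection misses $C'$. So the sets $C'_i=a_i\cap C'$ partition $C'$. Since $a_1\cap b_2\subseteq a_1\cap a_2\subseteq b_1$, we have $a_1=C_1'\cup b_1$. Every point of $a_1$ lies below a point of ${\downarrow}C'\setminus a_2$, and hence below a point of $C'\setminus a_2=C'_1$. Thus ${\downarrow}C'_1=a_1\neq\emptyset$. The argument for $C'_2$ is symmetric.

If $t_1,t_2$ are incomparable, the claim with $C'=C$ gives (1).

If $t_1<t_2$, then $b_1\subseteq b_2=a\setminus C$. By (D), choose a nonempty $e$ with $b_2\ll e\ll a$. Apply the claim to $C'=e\setminus b_2$, whose downward closure is $e$. Put $C_1=C'_1$ and $C_2=C\setminus C_1$. Then ${\downarrow}C_1=C_1\cup b_1$. Also $C_2\supseteq a\setminus e$, so ${\downarrow}C_2=a$. This is (1).

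In case (b) only the incomparable case occurs, so (D) is not needed.

In case (c) we must check the extra hypothesis of (S′).

- If $t_1<t_2$, we split $e$, which contains no maximal point.
- If $t_1,t_2$ are incomparable and $p$ is not maximal, then $a$ contains no maximal point, because $f$ preserves maximality.
- Otherwise $t_1,t_2$ are distinct maximal points of the convergent poset $P'$. They have no common lower bound, so $b_1\cap b_2=\emptyset$. ∎

## 4. Explicit elimination formulas

Fix disjoint finite tuples of variables $\bar v,\bar w$. Let $\Sigma$ be a finite set of formulas in these variables that contains the variables and is closed under subformulas. We read $\neg\alpha$ as $\alpha\to\bot$.

A *type* is a set $q\subseteq\Sigma$ in which membership respects the truth tables for $\top,\bot,\wedge,\vee$, and which contains $\beta$ whenever it contains $\alpha$ and $\alpha\to\beta$. Let $Q$ be the set of types, ordered by inclusion. Under a valuation in $H(X)$, each point $x$ has a type $\operatorname{tp}(x)$, consisting of the formulas of $\Sigma$ true at $x$.

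For $(\alpha\to\beta)\in\Sigma\setminus q$, consider the set

$$\Delta=\{q'\in Q: q'\supseteq q,\ \alpha\in q',\ \beta\notin q'\}.$$

If $q\notin\Delta$, call $\Delta$ a *demand* of $q$. A demand consists of types strictly above $q$. We can therefore define formulas in $\bar v$ by downward induction on $q$:

$$\begin{aligned}
B_q&=\bigvee_{v\in\bar v\setminus q}v\ \vee\bigvee_{\Delta\text{ a demand of }q}\ \bigwedge_{q'\in\Delta}N_{q'},\\
V_q&=\bigwedge_{v\in\bar v\cap q}v\ \wedge\ \Big(B_q\to\bigvee_{q'\supsetneq q}V_{q'}\Big),\\
N_q&=V_q\to B_q .
\end{aligned}\tag{2}$$

Given a valuation of $\bar v$ in $H(X)$, we identify these formulas with their values and put $W_q=V_q\setminus B_q$.

**Lemma 4.1.** *We have $V_q=\bigcup_{q'\supseteq q}W_{q'}$ and $N_q=X\setminus{\downarrow}W_q$. Moreover:*

- **(W1)** *If $x\in W_q$, the variables of $\bar v$ true at $x$ are exactly those in $q$.*
- **(W2)** *If $x\in W_q$ and $x\le y$, then $y\in W_{q'}$ for some $q'\supseteq q$.*
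- **(W3)** *If $x\in W_q$ and $\Delta$ is a demand of $q$, then $y\in W_{q'}$ for some $y\ge x$ and $q'\in\Delta$.*
- **(W4)** *However the valuation is extended to $\bar w$, every $x$ lies in $W_{\operatorname{tp}(x)}$.*

*Proof.* For $q'\supsetneq q$, the set $V_{q'}$ is contained in both conjuncts of $V_q$. Conversely, each point of $V_q\cap B_q$ lies in some such $V_{q'}$. Thus $V_q=W_q\cup\bigcup_{q'\supsetneq q}V_{q'}$, and the first identity follows by induction. The second is the definition of implication. Now (W1) and (W3) can be read from (2), and (W2) holds because $V_q$ is an upset.

We prove (W4) by downward induction on $q=\operatorname{tp}(x)$. For each demand $\Delta$ of $q$, the corresponding implication fails at $x$. So some $y\geq x$ has type $q'\in\Delta$. By induction $y\in W_{q'}$, whence $x\notin N_{q'}$. It follows that no point of type $q$ lies in $B_q$. Hence any $y\ge x$ in $B_q$ has a type $q'\supsetneq q$, and lies in $V_{q'}$ by induction. So $x\in V_q\setminus B_q$. ∎

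**Lemma 4.2.** *Let $Y$ be a space with a valuation of $\bar v$, and let $\lambda:Y\to Q$ be monotone with admissible fibres. Suppose that for every $y$:*

- *the variables of $\bar v$ true at $y$ are those in $\lambda(y)$;*
- *each demand of $\lambda(y)$ contains $\lambda(z)$ for some $z\ge y$.*

*Interpret $w\in\bar w$ as $\{y:w\in\lambda(y)\}$. Then $\operatorname{tp}(y)=\lambda(y)$ for all $y$.*

*Proof.* Use induction on formulas. Only implication needs comment. If $(\alpha\to\beta)\in\lambda(y)$, then every $\lambda(z)$ with $z\ge y$ that contains $\alpha$ also contains $\beta$. If $(\alpha\to\beta)\notin\lambda(y)$, then either $y$ itself or the point supplied for the corresponding demand satisfies $\alpha$ and refutes $\beta$. ∎

For $\varphi\in\Sigma$ define

$$\mathsf E\varphi=\bigvee_{q\ni\varphi}V_q,\qquad \mathsf A\varphi=\bigwedge_{q\not\ni\varphi}N_q. \tag{3}$$

**Proposition 4.3.** *The formulas* (3) *are the uniform interpolants of $\varphi$. In an e.c. Heyting algebra $L$, the elements $\mathsf E\varphi(\bar a)$ and $\mathsf A\varphi(\bar a)$ are the supremum and infimum of $\{\varphi(\bar a,\bar b):\bar b\text{ in }L\}$.*

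*Proof.* By (W4), $\mathsf A\varphi\le\varphi\le\mathsf E\varphi$ holds in every Heyting algebra.

Let $L=H(X)$ be any Heyting algebra, and give $\bar v$ the value $\bar a$. The sets $(W_q)_{q\in Q}$ cover $X$ by (W4), and satisfy (Up) by (W2). Form the space $Y$ of Section 2. By (W1) and (W3), Lemma 4.2 applies to $\lambda(x,q)=q$. It gives $\bar b$ in $H(Y)$ with

$$\varphi(\bar a,\bar b)=\{(x,q)\in Y:\varphi\in q\}.$$

Let $c\in L$. If $\varphi(\bar a,\bar b)\le c$, then $c$ contains every $W_q$ with $\varphi\in q$, so $\mathsf E\varphi(\bar a)\le c$. If $c\le\varphi(\bar a,\bar b)$, then the upset $c$ misses every $W_q$ with $\varphi\notin q$, so $c\le\mathsf A\varphi(\bar a)$.

Taking $L$ free on the variables other than $\bar w$ proves the first assertion. If $L$ is e.c., any upper or lower bound of the values $\varphi(\bar a,-)$ in $L$ remains a bound in every extension. This proves the second. ∎

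## 5. Proof of Theorem 1

A finite family $\mathcal U$ of admissible upsets of $X$ *generates* a finite quotient $f:X\to P$ as follows. Put $f(x)=\{U\in\mathcal U:x\in U\}$. Order the image $P$ by the transitive closure of the *generating pairs* $(f(x),f(y))$ with $x\le y$. This relation is contained in inclusion, so it is a partial order.

Necessity of the axioms is Lemma 2.1. For sufficiency, let $L=H(X)$ satisfy (D) and (S), where $X$ is its Esakia space. Every finite system over $L$ can be written

$$\varphi(\bar a,\bar w)=1,\qquad \psi_j(\bar a,\bar w)\ne1\quad(1\le j\le k). \tag{4}$$

Choose $\Sigma$ containing $\varphi$ and the $\psi_j$. Let $Q_\varphi$ be the upset of types containing $\varphi$.

Suppose (4) has a solution in an extension of $L$. Applying (W4) in that extension, we obtain types $q_j\in Q_\varphi$ with $\psi_j\notin q_j$ such that

$$\bigvee_{q\in Q_\varphi}V_q(\bar a)=1,\qquad N_{q_j}(\bar a)\ne1\quad(1\le j\le k). \tag{5}$$

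These conditions involve only $\bar a$, so they hold in $L$. Thus the sets $W_q$ with $q\in Q_\varphi$ cover $X$, and each $W_{q_j}$ is nonempty.

Let $f:X\to P$ be generated by the sets $V_q$ and $B_q$. Each $W_q$ is a union of fibres of $f$. Give

$$P'=\{(p,q)\in P\times Q_\varphi: f^{-1}(p)\subseteq W_q\}$$

the product order. The projection $\pi:P'\to P$ is surjective. By (W2), if $(p,q)\in P'$ and $(p,p')$ is a generating pair, then $(p',q')\in P'$ for some $q'\supseteq q$. Iterating along chains of generating pairs shows that $\pi$ is a p-morphism.

Proposition 3.1(a) gives a full lift $g=(f,\lambda)$. Then $\lambda$ is monotone, and $x\in W_{\lambda(x)}$ for all $x$. The first hypothesis of Lemma 4.2 follows from (W1).

For the second, let $\Delta$ be a demand of $\lambda(x)$. By (W3) there are $y\ge x$ and $q'\in\Delta$ with $y\in W_{q'}$. The point $t=(f(y),q')$ belongs to $P'$ and lies above $g(x)$. By (F), some $z\ge x$ has $g(z)=t$, so $\lambda(z)\in\Delta$.

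Lemma 4.2 now gives a value of $\bar w$ **in $L$** under which $\operatorname{tp}=\lambda$. Every value of $\lambda$ contains $\varphi$. Since $g$ is surjective, every $q_j$ is a value of $\lambda$. Hence (4) is solved in $L$, and $L$ is e.c.

**The KC case.** Let $L$ be a KC-algebra satisfying (D) and (S′), and suppose (4) is solvable in a KC-extension. We modify the argument in two ways. First, conjoin to $\varphi$ the formulas $\neg s\vee\neg\neg s$ for all variables $s$ of $\bar v,\bar w$. This does not change the system in KC-algebras. Second, add the sets $\neg\neg V_q$ and $\neg\neg B_q$ to the family generating $f$. It remains to check the hypotheses of Proposition 3.1(c).

For any admissible upset $U$,

$$m(x)\in U\iff x\in\neg\neg U\iff m(x)\in\neg\neg U.$$

So $f(m(x))$ depends only on $p=f(x)$. Call it $m(p)$. We have $p\le m(p)$, and $m$ is constant along generating pairs. Hence $m(p)$ is the greatest point above $p$, and $f$ preserves maximality.

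Let $(p',q')$ be a maximal point of $P'$ above $(p,q)$. Since $\pi$ is a p-morphism, $p'=m(p)$. Choose a maximal point $z$ of $X$ with $f(z)=p'$. If $q'$ had a demand, (W3) would put $z$ in some $W_{q''}$ with $q''\supsetneq q'$, contradicting the maximality of $(p',q')$.

So $q'$ has no demands. By Lemma 4.2 for the one-point space, $q'$ is the type of a classical valuation. That valuation is determined by $q$, which contains $\neg s$ or $\neg\neg s$ for each variable $s$. Thus $(p',q')$ is unique, and $P'$ is convergent. The rest of the proof is unchanged. ∎

The proof shows that, under the axioms, (4) is solvable if and only if (5) holds for one of the finitely many choices of the $q_j$. This is an explicit quantifier elimination, so the existence of both model completions is recovered as well.

## 6. GL and Grz

Define

$$\mu a=a\wedge\neg\Diamond a\quad\text{(GL)},\qquad \mu a=a\wedge\neg\Diamond(\Diamond a\wedge\neg a)\quad\text{(Grz)}.$$

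GL-algebras are the normal modal algebras satisfying $\Diamond\Diamond a\le\Diamond a$ and $\Diamond a=\Diamond\mu a$. Grz-algebras satisfy these laws, with their own $\mu$, together with $a\le\Diamond a$. In both varieties, $a\neq0$ implies $\mu a\ne0$.

Represent such an algebra $M$ as an algebra of admissible subsets of a transitive frame $(X,R)$, reflexive in the Grz case. Let $\le$ be the reflexive closure of $R$. Then $X$ is a space and $H(X)=H(M)$. Each $\mu U$ is a difference of admissible downsets: it equals ${\downarrow}U\setminus\Diamond U$ for GL, and $\Diamond U\setminus\Diamond(\Diamond U\setminus U)$ for Grz.

### Necessity in Theorem 2

Repeat the constructions of Lemma 2.1, using only the splitting construction for GL. Put $(x,t)\,R\,(y,u)$ if $xRy$ and $t\le u$. The reflexive closure of this relation is the product order. For GL this holds because $Y_t\cap Y_u=\emptyset$ whenever $t<u$. Inverse image embeds $M$ in the modal algebra of admissible subsets of $Y$. It remains to check that $\Diamond U\subseteq\Diamond\mu U$ in $Y$.

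Given $(x,t)\in\Diamond U$, choose $u\ge t$ maximal with $x\in\Diamond U_u$. Then choose $y\in\mu U_u$ with $xRy$. By transitivity and maximality, a point $(z,u')\ge(y,u)$ lies in $U$ exactly when $u'=u$ and $z\in U_u$. It lies in $\Diamond U$ exactly when $u'=u$ and $z\in\Diamond U_u$. Hence $(y,u)\in\mu U$, as required.

### Elimination formulas

Use the connectives $\top,\neg,\wedge,\Diamond$. Given a subformula-closed set $\Sigma$ as before, let $\Sigma^+$ be the subformula closure of $\Sigma\cup\{\mu\alpha:\Diamond\alpha\in\Sigma\}$. For $q,q'\subseteq\Sigma^+$, write $q\prec q'$ if, for every $\Diamond\alpha\in\Sigma^+$,

$$\alpha\in q'\text{ or }\Diamond\alpha\in q'\ \Longrightarrow\ \Diamond\alpha\in q.$$

A *type* is now a subset of $\Sigma^+$ respecting the Boolean connectives. For Grz we also require $q\prec q$. Let $d(q)$ be the set of formulas $\Diamond\alpha$ in $q$. The relation $q\prec q'$ is transitive, implies $d(q')\subseteq d(q)$, and depends on $q$ only through $d(q)$.

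Each $\Diamond\alpha\in q\cap\Sigma$, with $\alpha\notin q$ in the Grz case, gives a *demand*

$$\Delta=\{q': q\prec q',\ d(q')\ne d(q),\ \mu\alpha\in q'\}.$$

By induction on $|d(q)|$, define

$$\begin{aligned}
G_q&=\bigwedge_{v\in\bar v\cap q}v\ \wedge\bigwedge_{v\in\bar v\setminus q}\neg v\ \wedge\bigwedge_{\Delta\text{ a demand of }q}\ \bigvee_{q'\in\Delta}\Diamond W_{q'},\\
W_q&=G_q\wedge\Box\Big(\bigvee_{q\prec q',\ d(q')=d(q)}G_{q'}\ \vee\bigvee_{q\prec q',\ d(q')\neq d(q)}W_{q'}\Big).
\end{aligned}\tag{6}$$

Properties (W1)–(W4) hold with $R$ in place of $\le$, and $\prec$ in place of $\subseteq$. Indeed, (W1) and (W3) are immediate. Property (W2) holds because $R$ is transitive and the boxed formula depends only on $d(q)$.

For (W4), use induction on $|d(q)|$, where $q=\operatorname{tp}(x)$. Given a demand arising from $\Diamond\alpha$, choose a successor $y$ of $x$ satisfying $\mu\alpha$. The formula $\Diamond\alpha$ (for GL), or $\Diamond(\Diamond\alpha\wedge\neg\alpha)$ (for Grz), holds at $x$ and fails at $y$. So $\operatorname{tp}(y)$ belongs to the demand, and induction gives $x\in G_q$. This applies to all points whose types have the same value of $d$. Together with the induction hypothesis, it shows that every successor of $x$ satisfies the boxed disjunction. So $x\in W_q$.

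We also need the analogue of Lemma 4.2. Suppose that an assignment $\lambda$ of types has admissible fibres, agrees with the valuation of $\bar v$, and satisfies:

- **(T1)** $xRy$ implies $\lambda(x)\prec\lambda(y)$.
- **(T2)** If $\Diamond\alpha$ gives a demand of $\lambda(x)$, then $\alpha\in\lambda(z)$ for some $z$ with $xRz$.

Interpret $\bar w$ according to $\lambda$. Then a formula of $\Sigma$ holds at $x$ exactly when it belongs to $\lambda(x)$. This follows by induction on formulas. In the Grz case, if $\alpha\in\lambda(x)$, then $x$ itself witnesses $\Diamond\alpha$.

### Sufficiency in Theorem 2

Assume the relevant axioms for $H(M)$. Suppose that a system

$$\varphi(\bar a,\bar w)=1,\qquad\psi_j(\bar a,\bar w)\ne0\quad(1\le j\le k)$$

is solvable in an extension. Put $\Diamond\neg\varphi$ and all $\Diamond\psi_j$ in $\Sigma$. Let $Q_\varphi$ consist of the types containing $\varphi$ but not $\Diamond\neg\varphi$. It is closed under $\prec$-successors. As in Section 5, (W4) in the extension shows that the $W_q$ with $q\in Q_\varphi$ cover $X$. It also gives $q_j\in Q_\varphi$ with $\mu\psi_j\in q_j$ and $W_{q_j}\neq\emptyset$.

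Partition $Q_\varphi$ into *clusters*, identifying $q$ and $q'$ when $q=q'$ or $q\prec q'\prec q$. The relation $\prec$ descends to clusters, where its reflexive closure $\preceq$ is a partial order. For $\Diamond\alpha\in\Sigma$:

$$\text{if }\mu\alpha\in q,\text{ then }\alpha\text{ belongs to every type in the cluster }[q]. \tag{7}$$

For GL, this holds because $q\not\prec q$, so the cluster is a singleton. For Grz, every type $q'$ in the cluster contains $\Diamond\alpha$ but not $\Diamond(\Diamond\alpha\wedge\neg\alpha)$. Since $q'\prec q'$, it contains $\alpha$.

The sets $W_q$ need not be Boolean combinations of upsets, so we shrink them. For a cluster $K$ put

$$W_K=\bigcup_{q\in K}W_q,\qquad T_K=\bigcup_{K'\succeq K}W_{K'}\ \setminus\bigcup_{K'\succeq K,\ K'\ne K}W_{K'},\qquad Z_K=T_K\cup\bigcup_{q\in K}\mu W_q .$$

Thus $x\in T_K$ means that $K$ is maximal among the clusters with $x\in W_K$. The sets $Z_K\subseteq W_K$ cover $X$. By (W2), followed by passage to a maximal cluster,

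$$x\in Z_K,\ xRy\ \Longrightarrow\ y\in T_{K'}\text{ for some }K'\text{ with }K\prec K'. \tag{8}$$

Both unions defining $T_K$ are upsets, again by (W2). Hence finitely many admissible upsets generate a quotient $f:X\to P$ for which all $T_K$ and $\mu W_q$ are unions of fibres.

For GL we need the following observation.

**(∗)** If $xRy$ and $f(x)=f(y)$, then $y$ lies in no $\mu W_q$. If also $x\in Z_K$, then $K\prec K$.

Indeed, $y\in\mu W_q$ would give $x\in\mu W_q\cap\Diamond W_q=\emptyset$. Hence $x\in Z_K$ implies $y\in T_K$, and the cluster $K'$ in (8) must be $K$.

Let $P'=\{(p,K):f^{-1}(p)\subseteq Z_K\}$. For Grz use the product order. For GL put

$$(p,K)<(p',K')\iff p<p'\text{ and }K\prec K'.$$

Applying (8) along generating pairs of distinct points shows that $P'\to P$ is a surjective p-morphism. For GL its fibres are antichains. Proposition 3.1(a) or (b) gives a full lift $g=(f,\kappa)$.

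Fix an enumeration of the types, and let $\lambda(x)$ be the first $q\in\kappa(x)$ with $x\in W_q$. Then $\lambda$ has admissible fibres and agrees with the valuation of $\bar v$. Condition (T1) follows from the monotonicity of $g$, using (∗) for GL when $g(x)=g(y)$.

For (T2), let $\Delta$ be the demand of $\lambda(x)$ given by $\Diamond\alpha$. By (W3), $x\in\Diamond W_{q'}=\Diamond\mu W_{q'}$ for some $q'\in\Delta$. Choose $y\in\mu W_{q'}$ with $xRy$. Then $t=(f(y),[q'])$ lies in $P'$, and $g(x)<t$, using (∗) for GL. By (F), some $z\ge x$ has $g(z)=t$. Since $z\ne x$, we have $xRz$. By (7), $\alpha\in\lambda(z)$.

We obtain a value of $\bar w$ in $M$ under which $\varphi=1$. Each $\mu W_{q_j}$ is nonempty and $g$ is surjective, so each $[q_j]$ is a value of $\kappa$. By (7), $\psi_j\neq0$. This proves Theorem 2. ∎

As before, the proof eliminates quantifiers, so these axioms define the model completions.

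## 7. Perfect sets: proof of Theorem 3

Call a closed subset of $2^\omega$ *perfect* if it has no isolated points, allowing the empty set. The closure of any union of perfect sets is perfect. So the perfect sets form a complete lattice. Finite joins are unions, and the meet of $a$ and $b$ is the largest perfect subset of $a\cap b$.

For perfect $a,b,c$, the set $\overline{a\setminus b}$ is perfect, and

$$a\subseteq b\cup c\iff\overline{a\setminus b}\subseteq c.$$

Hence the opposite lattice $\Omega$ is a complete Heyting algebra. We verify (D) and (S) for the perfect complements, with topological closure in place of $\downarrow$. Here $b\ll a$ means that $b$ is nowhere dense in $a$.

**Lemma 7.1.** *Let $a$ be a nonempty perfect set, and let $c\subseteq e\subseteq a$ be closed, with $e$ nowhere dense in $a$. There are a nonempty countable set $I$ and pairwise disjoint nonempty sets $O_{k,i}\subseteq a\setminus e$, for $k\in I$ and $i=1,2$, clopen in $a$, with the following property. For either $i$, and any nonempty closed sets $F_k\subseteq O_{k,i}$,*

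$$\overline{\bigcup_kF_k}=c\cup\bigcup_kF_k.$$

*Proof.* If $c$ is empty, take $|I|=1$. Otherwise choose a sequence $(z_k)_{k\geq 1}$ in $c$, every tail of which is dense in $c$. Recursively choose $O_{k,1}$ and $O_{k,2}$ within distance $1/k$ of $z_k$. This is possible because the earlier sets form a closed set missing $z_k$, the set $e$ is nowhere dense, and $a$ has no isolated points. The cluster points of any sequence $y_k\in O_{k,i}$ are exactly the points of $c$, which gives the formula. ∎

For (D), let $c\ll a\ne\emptyset$, and apply the lemma with $e=c$. Each $O_{k,1}$ is a Cantor set, so it contains a nonempty nowhere dense perfect set $F_k$. Then $b=c\cup\bigcup_kF_k$ is nonempty and perfect, and $c\ll b$. It is closed and meagre in $a$, so $b\ll a$ by Baire's theorem.

For (S), apply the lemma with $e=b_1\cup b_2$ and $c=b_1\cap b_2$. The sets

$$J_i=(b_i\setminus c)\cup\bigcup_kO_{k,i}\qquad(i=1,2)$$

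are disjoint and closed in $a\setminus c$. The space $a\setminus c$ is a disjoint union of compact open sets. In each of these, disjoint closed sets are separated by a clopen set. So $a\setminus c$ has a partition into open sets $U_i\supseteq J_i$.

Put $a_i=U_i\cup c=\overline{U_i}$. This is a nonempty perfect set containing $b_i$. We have $\overline{a\setminus a_2}=a_1$ and $\overline{a\setminus a_1}=a_2$. Finally $a_1\cap a_2=b_1\cap b_2$, so the lattice meets agree.

By Theorem 1, $\Omega$ is e.c. Proposition 4.3 gives the formulas for joins and meets. ∎

## 8. Pitts' logic: proof of Theorem 4

**(1)⇔(2).** By Theorem 3 and induction, $\theta$ and $\theta^*$ have the same value under every valuation in $\Omega$. It remains to see that a quantifier-free formula $\psi$ valid in $\Omega$ is provable. Eliminate all its variables. Then $\mathsf A\psi$ is equivalent to $\top$ or $\bot$, and has value $1$ in $\Omega$. So $\mathsf A\psi$ is provable, and hence so is $\psi$.

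**(3)⇒(2).** IPC² is sound for complete Heyting algebras, so it suffices to show that (P1)–(P3) satisfy (1). Each has the form $h\to k$. To prove $h^*\to k^*$ in IPC, it suffices to show that $h^*=1$ implies $k^*=1$ in every Heyting algebra. Passing to an extension, we may assume that the algebra is e.c.

If $a=1$, the conclusion of (P1) holds, and in (P2) and (P3) all witnesses can be taken to be $1$. If $a\neq1$, then (D) and (S) supply the witnesses for (P2) and (P3). Also, (D) with $c=1$ gives $b\gg a$ with $b\ne1$, so the translated premise of (P1) is not $1$.

**(1)⇒(3).** Let $T_0$ be IPC² with (P1)–(P3) and countably many propositional constants. We show that $T_0\vdash\theta\leftrightarrow\theta^*$.

Build theories $T_0\subseteq T_1\subseteq\cdots$ by steps of two kinds, in which $a,c,b_1,b_2$ are sentences of the current language.

- If $T_n\vdash\delta(c,a)$, add a fresh constant $b$ and the axiom $\delta(c,b)\wedge\delta(b,a)$.
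- If $T_n\vdash\delta(b_1\wedge b_2,a)$, add fresh constants $a_1,a_2$ and the axiom $\sigma$.

Arrange that every instance whose hypothesis becomes provable is eventually treated. By (P2), (P3) and existential elimination, each step is conservative. Let $L$ be the Lindenbaum algebra of sentences of $\bigcup_nT_n$. To see that $L$ satisfies (D) and (S), we need only show that if a witness equals $1$, then $a=1$.

Suppose the witness $b$ added to $T_n$ equals $1$ in $L$. By conservativity and freshness,

$$T_n\vdash\forall b\,(\delta(c,b)\wedge\delta(b,a)\to b).$$

Under the assumption $c$, the formula $\delta(c,b)$ holds for every $b$, so (P1) yields $a$. Thus $T_n\vdash c\to a$, and $\delta(c,a)$ gives $T_n\vdash a$.

Similarly, if $a_1=1$ in $L$, then $T_n\vdash\forall a_1\forall a_2\,(\sigma\to a_1)$. Under the assumption $b_1\wedge b_2$, the pair $(a_1,a_2)=(a,\top)$ satisfies $\sigma$. So $T_n\vdash b_1\wedge b_2\to a$, and again $T_n\vdash a$. The case of $a_2$ is symmetric.

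By Theorem 1, $L$ is e.c. Let $\varphi(\bar v,w)$ be quantifier-free, and let $\bar a$ be distinct constants of $T_0$. In $L$, the sentence $\exists w\,\varphi(\bar a,w)$ is an upper bound of all $\varphi(\bar a,b)$ with $b\in L$. By Proposition 4.3 it lies above $\mathsf E\varphi(\bar a)$. It also lies below $\mathsf E\varphi(\bar a)$, because $\vdash\varphi\to\mathsf E\varphi$. In the same way, $\forall w\,\varphi(\bar a,w)=\mathsf A\varphi(\bar a)$ in $L$.

By conservativity these equivalences are provable in $T_0$, where the constants can be replaced by variables. Induction on $\theta$ gives $T_0\vdash\theta\leftrightarrow\theta^*$. ∎

## 9. Size of interpolants: proof of Theorem 5

**Upper bounds.** Let $\Sigma$ be the set of the $n$ subformulas of $\varphi$. Then $|\Sigma^+|=O(n)$, so there are $2^{O(n)}$ types in each logic. Each clause of (2) or (6) adds $2^{O(n)}$ subformulas to those already defined. All these formulas can therefore be constructed, with shared subformulas, in time $2^{O(n)}$. For IPC, Proposition 4.3 finishes the proof.

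For GL and Grz put $\mathsf E\varphi=\bigvee_{q\ni\varphi}W_q$. By (W4), $\vdash\varphi\to\mathsf E\varphi$. Suppose $\vdash\varphi\to\chi$, where $\chi$ does not contain $\bar w$. Consider a finite model $X$ based on a strict order (GL) or a poset (Grz), and a point $x\in W_q$ with $\varphi\in q$.

On $Y=\{(y,q'):y\in W_{q'}\}$, relate $(y,q_1)$ to $(z,q_2)$ if $yRz$ and $q_1\prec q_2$, except when

$$y=z,\qquad q_1\ne q_2,\qquad d(q_1)=d(q_2).$$

Since $d$ decreases weakly along $\prec$, this is again a strict order or a partial order, respectively. The projection to $X$ is a p-morphism by (W2). Pull back the valuation of the variables other than $\bar w$. The second projection satisfies (T1), and it satisfies (T2) by (W3). So for a suitable valuation of $\bar w$, the formula $\varphi$ holds at $(x,q)$. Then $\chi$ holds at $(x,q)$, and hence at $x$.

Thus $\vdash\mathsf E\varphi\to\chi$. The other interpolant is $\neg\mathsf E\neg\varphi$.

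**Lower bound for IPC.** Let $n\ge1$. We keep the variables $v_0,\dots,v_n$ and eliminate $s$ and $r_i^0,r_i^1$ for $1\le i\le n$. Write $v_i^1=v_i$ and $v_i^0=\neg v_i$. Put

$$\gamma_n=\neg s,\qquad\gamma_{i-1}=(r_i^0\to\gamma_i)\vee(r_i^1\to\gamma_i),$$

$$\varphi=\Big(\bigwedge_{1\le i\le n,\ e\in\{0,1\}}(s\wedge r_i^e\to v_i^e)\Big)\to\gamma_0 .$$

This formula has size $O(n)$. For $\epsilon\in\{0,1\}^n$ let $\chi_\epsilon=\neg\bigwedge_{i=1}^nv_i^{\epsilon_i}$. A point refuting $\gamma_0$ lies below a point satisfying $s$ and all $r_i^{\epsilon_i}$. Hence $\vdash\chi_\epsilon\to\varphi$, and so

$$\vdash\chi_\epsilon\to\mathsf A\varphi,\qquad\vdash\mathsf E(\varphi\to v_0)\to(\chi_\epsilon\to v_0). \tag{9}$$

Let $X$ consist of $x_0<x_1$ and $2^n$ maximal points $z_\epsilon$ above $x_1$. For $i\geq1$, let $v_i$ hold exactly at those $z_\epsilon$ with $\epsilon_i=1$. Let $v_0$ fail only at $x_0$.

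Form a p-morphic preimage of $X$ as follows. Replace $x_1$ by the tree of binary words of length at most $n$, all lying below every $z_\epsilon$. Above each word $\epsilon$ of length $n$, add an extra copy of $z_\epsilon$. Let $s$ hold exactly at the extra copies. Let $r_i^e$ hold on the upset generated by the words with $i$th letter $e$.

The premise of $\varphi$ then holds everywhere, and $\gamma_i$ fails at every word of length $i$. So at $x_0$, the formula $\varphi$ fails and $\varphi\to v_0$ holds. Consequently, at $x_0$ in $X$, the formula $\mathsf A\varphi$ fails and $\mathsf E(\varphi\to v_0)$ holds.

Deleting any one $z_\epsilon$ from $X$ makes $\chi_\epsilon$ true at $x_0$. By (9), this reverses both truth values.

Now let $\theta$ have fewer than $2^n$ subformulas. For each implication in $\theta$ that fails at a maximal point of $X$, mark one such point. Some $z_\epsilon$ is unmarked. By induction on subformulas, deleting it changes the truth value of no subformula of $\theta$ at the remaining points. So $\theta$ is equivalent to neither $\mathsf A\varphi$ nor $\mathsf E(\varphi\to v_0)$. ∎

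## References

- **[CG]** L. Carai and S. Ghilardi, Existentially closed Brouwerian semilattices, *J. Symbolic Logic* 84 (2019). arXiv:1702.08352.
- **[CKW]** B. ten Cate, L. B. Kuijer and F. Wolter, The size of interpolants in modal logics, LICS 2026. arXiv:2511.04577.
- **[CZ]** A. Chagrov and M. Zakharyaschev, *Modal Logic*, Oxford University Press, 1997.
- **[D]** L. Darnière, On the model-completion of Heyting algebras, 2018. arXiv:1810.01704.
- **[DJ]** L. Darnière and M. Junker, Model completion of varieties of co-Heyting algebras, *Houston J. Math.* 44 (2018), 49–82. arXiv:1001.1663.
- **[GR]** S. J. van Gool and L. Reggio, An open mapping theorem for finitely copresented Esakia spaces, *Topology Appl.* 240 (2018), 69–77.
- **[GZ1]** S. Ghilardi and M. Zawadowski, Model completions and r-Heyting categories, *Ann. Pure Appl. Logic* 88 (1997), 27–46.
- **[GZ2]** S. Ghilardi and M. Zawadowski, *Sheaves, Games, and Model Completions*, Kluwer, 2002.
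- **[JT]** D. H. J. de Jongh and A. S. Troelstra, On the connection of partially ordered sets with some pseudo-Boolean algebras, *Indag. Math.* 28 (1966), 317–329.
- **[M]** L. L. Maksimova, Craig's theorem in superintuitionistic logics and amalgamable varieties, *Algebra i Logika* 16 (1977), 643–681.
- **[P]** A. M. Pitts, On an interpretation of second order quantification in first order intuitionistic propositional logic, *J. Symbolic Logic* 57 (1992), 33–52.
- **[Po]** T. Połacik, Pitts' quantifiers are not topological quantification, *Notre Dame J. Formal Logic* 39 (1998), 531–544.
- **[S]** V. Yu. Shavrukov, Subalgebras of diagonalizable algebras of theories containing arithmetic, *Dissertationes Math.* 323 (1993).
- **[V]** A. Visser, Uniform interpolation and layered bisimulation, in *Gödel '96*, Lecture Notes in Logic 6, 1996, 139–164.
- **[Y]** L. Ye, Topological (semi-)Galois theory for local Heyting algebras, 2026. arXiv:2612.01438.
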